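\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\gf}{{\mathfrak g}_{\mathfrak f}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\lh}{{\ell g}}
\newcommand{\rest}{{\restriction}}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\col}{col}

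\begin{document}

\title[When groupwise density exceeds the unbounded number]
{Groupwise density can exceed the unbounded number only if $\gd=\gc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 03E17; Secondary: 03E35, 03E05}

\begin{abstract}
We sharpen Shelah's inequality $\frakg\le\gb^+$ by showing that $\frakg\le\gb$
unless $\gd=\gc$. We also show that $\gb<\frakg<\gc$ is consistent, and we
determine all the values of $(\gb,\frakg,\gd,\gc)$ that can be forced over a
model of GCH without changing cofinalities.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the position of the groupwise density number $\frakg$
relative to the unbounded number $\gb$, the dominating number $\gd$ and
$\gc=2^{\aleph_0}$. A {\em partition\/} will mean a partition of $\omega$ into
finite intervals. The following description of $\gb$ and $\gd$ is equivalent
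to the usual one in terms of $({}^\omega\omega,\le^*)$, see Blass
\cite[Theorem 2.10]{Bl10}.

\begin{definition}
\begin{enumerate}
\item[(a)] A partition $\Pi$ {\em dominates\/} a partition $\Sigma$ if almost
every interval of $\Pi$ includes an interval of $\Sigma$.
\item[(b)] $\gb$ is the least size of a family of partitions which is unbounded
for this preorder, and $\gd$ is the least size of a cofinal one.
\end{enumerate}
\end{definition}

The cardinal $\frakg$ goes back to Blass and Laflamme \cite{BL89}. Its variant
$\gf$ is consistently larger, by Brendle \cite{Br07}.

\begin{definition}
\begin{enumerate}
\item[(a)] A family $\cA\subseteq[\omega]^{\aleph_0}$ is {\em groupwise
dense\/} if it is downward closed under $\subseteq^*$ and every partition has
infinitely many intervals whose union is in $\cA$.
\item[(b)] $\frakg$ is the least number of groupwise dense families with empty
intersection. If only families closed under finite unions are allowed, we get
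$\gf$.
\end{enumerate}
\end{definition}

Recall that $\gb$ and $\frakg$ are regular and uncountable, $\gb\le\cf(\gd)$,
$\frakg\le\cf(\gc)$, $\gp\le\gh\le\min\{\gb,\frakg\}$ and
$\frakg\le\gf\le\gc$ (see \cite{Bl10}, \cite{Sh08}). Blass \cite{Bl89} showed
that $\gb<\frakg$ in the Miller model, and Mildenberger and Shelah \cite{MS07}
obtained $\aleph_2\le\gb<\frakg$. In the other direction, Shelah \cite{Sh08}
proved in ZFC that $\frakg\le\gf\le\gb^+$.

We strengthen the latter result in Theorem \ref{main}:
\[\mbox{either}\quad \gf\le\gb,\qquad\mbox{or}\quad \gf=\gb^+\ \mbox{ and }\
\gd=\gc=\cf([\gc]^{\gb},\subseteq).\]
One would next like to conclude from $\gb<\frakg$ that $\gc=\gb^+$. As far as
we know, this holds in all the earlier models, and we prove that it holds in
every c.c.c.\ extension of a model of GCH (Corollary \ref{ccc}). It is not,
however, a theorem of ZFC. In Theorem \ref{model} we force $\gb=\kappa$,
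$\frakg=\kappa^+$ and $\gc=\lambda$ whenever
$\aleph_0<\kappa=\kappa^{<\kappa}<\lambda=\cf([\lambda]^\kappa,\subseteq)$.
Finally, Theorem \ref{range} shows that over a model of GCH there are no
further restrictions on $(\gb,\frakg,\gd,\gc)$.
\medskip

\noindent{\bf Notation}: ``Almost every'' means ``all but finitely many''.
\begin{enumerate}
\item $\kappa,\lambda,\mu,\nu,\theta$ are infinite cardinals, and $\chi$ is a
large enough regular cardinal.
\item In a forcing notion, $q\le p$ means that $q$ is stronger than $p$.
\item A family of subsets of $\omega$ is {\em centered\/} if all its finite
subfamilies have infinite intersection.
\item A set $X\subseteq\omega$ {\em escapes\/} $f\in{}^\omega\omega$ if
$X\cap[n,f(n)]=\emptyset$ for infinitely many $n$. For infinite $X$ this says
that the function $n\mapsto\min(X\setminus n)$ is not $\le^*f$.
\end{enumerate}

\section{The result}

As in \cite{Sh08}, we pull a base matrix back along an unbounded sequence of
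partitions, and we use an ultrafilter to handle finite unions. The new point
is Lemma \ref{few}, in which the relevant small set of indices depends only on
a partition and not on the subset of $\omega$ under consideration.

\begin{lemma}
\label{base}
There are $\cB\subseteq[\omega]^{\aleph_0}$ and a colouring
$\col:\cB\longrightarrow\gc$ such that:
\begin{enumerate}
\item[(a)] any two members of $\cB$ are almost disjoint or
$\subseteq^*$--comparable,
\item[(b)] a non-principal ultrafilter contains at most $\gb$ members of $\cB$,
\item[(c)] for all $L\in[\omega]^{\aleph_0}$ and $\vare<\gc$ there is
$B\in\cB$ with $B\subseteq^*L$ and $\col(B)=\vare$.
\end{enumerate}
\end{lemma}

\begin{proof}
The base matrix theorem of Balcar, Pelant and Simon \cite{BPS80} provides
maximal almost disjoint families $\cB_\zeta$ ($\zeta<\gh$) with two
properties. For $\zeta<\xi$, each member of $\cB_\xi$ is almost included in a
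member of $\cB_\zeta$. Also, every infinite set almost includes a member of
$\cB=\bigcup_\zeta\cB_\zeta$. Clauses (a) and (b) follow, as $\gh\le\gb$.

An infinite set $L$ has $\gc$ almost disjoint infinite subsets, so it almost
includes $\gc$ members of $\cB$. We may therefore list the pairs $(L,\vare)$
in order type $\gc$ and at each step give colour $\vare$ to a yet uncoloured
$B\subseteq^*L$. The remaining sets get colour $0$.
\end{proof}

Fix such $\cB$ and $\col$. Fix also an unbounded sequence
$\langle\Pi_\gamma:\gamma<\gb\rangle$ of partitions in which each term
dominates the earlier ones. Let $\varphi_\gamma:\omega\longrightarrow\omega$
send the $n$th interval of $\Pi_\gamma$ to $n$. Then
\begin{enumerate}
\item[$(*)_1$] for every partition $\Sigma$ and all large enough $\gamma<\gb$,
infinitely many intervals of $\Pi_\gamma$ include an interval of $\Sigma$.
\end{enumerate}
Indeed, let $\Sigma'$ be obtained by merging the intervals of $\Sigma$ in
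consecutive pairs. For large $\gamma$, infinitely many intervals of $\Sigma'$
include no interval of $\Pi_\gamma$. Each of these meets at most two intervals
of $\Pi_\gamma$, so one of its two parts lies within a single interval of
$\Pi_\gamma$.

For $\beta<\gb$ and $\vare<\gc$ we define:
\begin{enumerate}
\item[$(*)_2$] $\cA_{\beta,\vare}$ is the family of all infinite
$A\subseteq\omega$ such that $\varphi_\gamma[A]\subseteq^*B$ for some
$\gamma\in[\beta,\gb)$ and some $B\in\cB$ of colour $\vare$;
\item[$(*)_3$] $\cI_{\beta,\vare}$ is the closure of $\cA_{\beta,\vare}$ under
finite unions.
\end{enumerate}

\begin{lemma}
\label{dense}
The families $\cA_{\beta,\vare}$ and $\cI_{\beta,\vare}$ are groupwise dense.
\end{lemma}

\begin{proof}
Both are downward closed under $\subseteq^*$. Given $\Sigma$, use $(*)_1$ to
find $\gamma\ge\beta$ such that
$L=\{n:\varphi_\gamma^{-1}[\{n\}]\mbox{ includes an interval of }\Sigma\}$ is
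infinite. Take $B\subseteq^*L$ of colour $\vare$. Infinitely many intervals of
$\Sigma$ are included in $\varphi_\gamma^{-1}[B]$, and their union belongs to
$\cA_{\beta,\vare}$.
\end{proof}

\begin{lemma}
\label{few}
For every partition $\Pi$ there is $\Lambda(\Pi)\subseteq\gc$ of size at most
$\gb$ with the following property. If some
$A\in\bigcap_{\beta<\gb}\cI_{\beta,\vare}$ meets almost every interval of
$\Pi$, then $\vare\in\Lambda(\Pi)$.
\end{lemma}

\begin{proof}
Choose $\beta$ such that $\Pi$ does not dominate $\Pi_\beta$. Let
$\langle J_k:k<\omega\rangle$ list increasingly the intervals of $\Pi$ that
include no interval of $\Pi_\beta$, and put $e_0(k)=\min J_k$,
$e_1(k)=\max J_k$. If $\gamma\ge\beta$, then for almost every $k$ the interval
$J_k$ includes no interval of $\Pi_\gamma$. Thus
\begin{enumerate}
\item[$(*)_4$] if $\gamma\ge\beta$, then
$\varphi_\gamma[J_k]=\{\varphi_\gamma(e_0(k)),\varphi_\gamma(e_1(k))\}$ for
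almost every $k$.
\end{enumerate}
Fix a non-principal ultrafilter $\cU$ on $\omega$, and for $\gamma<\gb$,
$\ell<2$ let
\[\cU_{\gamma,\ell}=\big\{B\subseteq\omega:\{k:\varphi_\gamma(e_\ell(k))\in
B\}\in\cU\big\}.\]
These ultrafilters are non-principal, because the maps
$\varphi_\gamma\circ e_\ell$ are finite-to-one. By \ref{base}(b) the set
\[\Lambda(\Pi)=\{\col(B):B\in\cB\cap\cU_{\gamma,\ell}\mbox{ for some }
\gamma<\gb,\ \ell<2\}\]
has size at most $\gb$.

Suppose that $A\in\cI_{\beta,\vare}$ meets almost every interval of $\Pi$.
Since $A$ is a finite union of members of $\cA_{\beta,\vare}$, there is
$A'\in\cA_{\beta,\vare}$ with $\{k:A'\cap J_k\ne\emptyset\}\in\cU$. Take
$\gamma\ge\beta$ and $B$ of colour $\vare$ with
$\varphi_\gamma[A']\subseteq^*B$. Then
$\{k:\varphi_\gamma[J_k]\cap B\neq\emptyset\}\in\cU$. By $(*)_4$ we get
$B\in\cU_{\gamma,0}\cup\cU_{\gamma,1}$, and so $\vare\in\Lambda(\Pi)$.
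\end{proof}

\begin{theorem}
\label{main}
If $\gb<\gf$, then $\gf=\gb^+$ and $\gd=\gc=\cf([\gc]^\gb,\subseteq)$. In
particular,
\[\gd<\gc\quad\Rightarrow\quad\frakg\le\gf\le\gb.\]
\end{theorem}

\begin{proof}
Assume $\gb<\gf$, and let $\cF$ be a cofinal family of $\gd$ partitions. We
claim that
\begin{enumerate}
\item[$(*)_5$] every $R\subseteq\gc$ of size $<\gf$ is included in
$\Lambda(\Pi)$ for some $\Pi\in\cF$.
\end{enumerate}
As $\gb\cdot|R|<\gf$, Lemma \ref{dense} gives an infinite set $A$ lying in
$\cI_{\beta,\vare}$ for all $\beta<\gb$ and $\vare\in R$. Take a partition all
of whose intervals meet $A$, and let $\Pi\in\cF$ dominate it. Then
$R\subseteq\Lambda(\Pi)$ by Lemma \ref{few}.

Now $\gb^+\le\gf\le\gc$, and a subset of $\gc$ of size $\gb^+$ is included in
no $\Lambda(\Pi)$. Hence $\gf=\gb^+$. By $(*)_5$ we also have
$\cf([\gc]^\gb,\subseteq)\le\gd$. Since $\gb<\gc$, fewer than $\gc$ sets of
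size $\gb$ cannot cover $\gc$. Therefore
$\gc\le\cf([\gc]^\gb,\subseteq)\le\gd\le\gc$.
\end{proof}

For $\frakg$ itself, the same families also give information about subsets of
$\gb$.

\begin{theorem}
\label{ad}
If $\gb<\frakg$, then there are $\gc$ unbounded subsets of $\gb$ with pairwise
bounded intersections.
\end{theorem}

\begin{proof}
The usual diagonalization produces $\gb^+$ such sets, so assume $\gb^+<\gc$.
For $\vare<\gc$ pick $A_\vare\in\bigcap_{\beta<\gb}\cA_{\beta,\vare}$ and let
\begin{align*}
S_\vare&=\{\gamma<\gb:\varphi_\gamma[A_\vare]\subseteq^*B\mbox{ for some
$B\in\cB$ of colour }\vare\},\\
F(\vare)&=\{\col(B):B\in\cB\mbox{ and }\varphi_\gamma[A_\vare]\subseteq^*B
\mbox{ for some }\gamma<\gb\}.
\end{align*}
Each $S_\vare$ is unbounded, and $|F(\vare)|<\gb^+$ by \ref{base}(b). Hajnal's
theorem \cite{Ha61} says that for $\nu<\lambda$ every map
$\lambda\longrightarrow[\lambda]^{<\nu}$ has a free set of size $\lambda$. So
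there is $R\in[\gc]^\gc$ such that $\zeta\notin F(\vare)$ for all distinct
$\vare,\zeta\in R$.

Let $\vare,\zeta\in R$ be distinct. Applying $(*)_1$ to a partition whose
intervals meet both $A_\vare$ and $A_\zeta$, we see that
$\varphi_\gamma[A_\vare]\cap\varphi_\gamma[A_\zeta]$ is infinite for all large
$\gamma$. Suppose that such a $\gamma$ is in $S_\vare\cap S_\zeta$, with
witnesses $B_\vare,B_\zeta$. By \ref{base}(a) these are comparable, say
$B_\vare\subseteq^*B_\zeta$. Then $\zeta\in F(\vare)$, a contradiction. So
$S_\vare\cap S_\zeta$ is bounded.
\end{proof}

\begin{corollary}
\label{ccc}
In a c.c.c.\ extension of a model of GCH, $\gb<\frakg$ implies $\gc=\gb^+$.
\end{corollary}

\begin{proof}
We use an argument of Baumgartner \cite{Ba76}. If the statement fails, then by
Theorem \ref{ad} there are a regular uncountable $\kappa$ and a condition
forcing that $\dot S_\vare$ ($\vare<\kappa^{++}$) are unbounded subsets of
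$\kappa$ with bounded pairwise intersections. By the c.c.c., bounds for the
intersections can be chosen in the ground model. By the Erd\H{o}s--Rado
theorem, one bound works for all pairs from a set of $\kappa^+$ indices. This
yields $\kappa^+$ disjoint non-empty subsets of $\kappa$, which is absurd.
\end{proof}

\section{The continuum can be large}

\begin{theorem}
\label{model}
Assume $\aleph_0<\kappa=\kappa^{<\kappa}<\lambda=
\cf([\lambda]^\kappa,\subseteq)$. Then some cofinality preserving
$\kappa^+$--c.c.\ forcing notion forces
\[\gp=\gb=\kappa,\qquad\frakg=\gf=\kappa^+,\qquad\gd=\gc=\lambda.\]
\end{theorem}

A $\kappa^+$--c.c.\ forcing does not change $\cf([\lambda]^\kappa,\subseteq)$,
so by Theorem \ref{main} the hypothesis on $\lambda$ is necessary. By
Corollary \ref{ccc} we cannot in general use a c.c.c.\ forcing. We shall first
add a finite support iteration by approximations of size $<\kappa$, and then
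force with it. The promise to keep given sets predense comes from oracle
forcing \cite[Ch.~IV]{Sh98}, a form of which is used to increase $\frakg$ in
\cite{MS07}. Iterations with restricted memory appear, for example, in
\cite{Sh00}.

We begin by describing the iterations in a way that does not mention the
forcing relation.

\begin{definition}
\label{scheme}
\begin{enumerate}
\item[(a)] A {\em scheme\/} $\sigma$ consists of a set of ordinals $W^\sigma$
and, for each $\alpha\in W^\sigma$, the {\em data at\/} $\alpha$: an ordinal
$\delta^\sigma_\alpha$ and sequences
$\bar E^\sigma_{\alpha,i}=\langle E^\sigma_{\alpha,i,n}:n<\omega\rangle$ for
$i<\delta^\sigma_\alpha$, where
\[E^\sigma_{\alpha,i,n}\subseteq\{e\in\bP_\sigma:\dom(e)\subseteq\alpha\}.\]
Here $\bP_\sigma$ is the set of finite partial functions $p$ on $W^\sigma$
such that $p(\alpha)=(s^p_\alpha,F^p_\alpha)$, with
$s^p_\alpha\in{}^{\omega>}2$ and $F^p_\alpha$ a finite subset of
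$\delta^\sigma_\alpha$.
\item[(b)] By recursion on $\max\dom(p)$, let $q\le p$ mean that
$\dom(p)\subseteq\dom(q)$ and for all $\alpha\in\dom(p)$:
\begin{itemize}
\item $s^p_\alpha\subseteq s^q_\alpha$ and $F^p_\alpha\subseteq F^q_\alpha$;
\item if $i\in F^p_\alpha$, $n\ge\lh(s^p_\alpha)$ and $s^q_\alpha(n)=1$, then
$q\le e$ for some $e\in E^\sigma_{\alpha,i,n}$.
\end{itemize}
\item[(c)] For a generic filter $G$ and a sequence
$\bar E=\langle E_n:n<\omega\rangle$ of sets of conditions, let
\[x(\bar E)=\{n:E_n\cap G\ne\emptyset\},\qquad
X_\alpha=\{n:(\exists p\in G)(s^p_\alpha(n)=1)\}.\]
\item[(d)] We write $\sigma\sqsubseteq\tau$ if $W^\sigma\subseteq W^\tau$ and,
for $\alpha\in W^\sigma$, we have $\delta^\sigma_\alpha\le\delta^\tau_\alpha$
and $\bar E^\tau_{\alpha,i}=\bar E^\sigma_{\alpha,i}$ for all
$i<\delta^\sigma_\alpha$. In this case, for $q\in\bP_\tau$, we obtain
$q^\sigma\in\bP_\sigma$ by restricting $q$ to $W^\sigma$ and intersecting each
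$F^q_\alpha$ with $\delta^\sigma_\alpha$.
\item[(e)] A set of ordinals $Z$ is {\em closed for\/} $\sigma$ if all
conditions occurring in the data at members of $Z\cap W^\sigma$ have domains
included in $Z$. Then $\sigma\rest Z\sqsubseteq\sigma$ is the scheme formed by
the data at the members of $Z\cap W^\sigma$.
\end{enumerate}
\end{definition}

By induction on $\max\dom(p)$, $r\le q\le p$ implies $r\le p$, so $\le$ is a
partial order. We may always strengthen $p$ by adding a coordinate, by
enlarging $F^p_\alpha$, or by appending zeros to $s^p_\alpha$. In particular,
it is forced that $X_\alpha\subseteq^*x(\bar E^\sigma_{\alpha,i})$ for all
$i<\delta^\sigma_\alpha$.

\begin{lemma}
\label{basic}
Let $\sigma$ be a scheme.
\begin{enumerate}
\item[(a)] $\bP_\sigma$ is c.c.c.
\item[(b)] If $\sigma\sqsubseteq\tau$, $p\in\bP_\sigma$ and $q\in\bP_\tau$,
then $q\le p$ in $\bP_\tau$ if and only if $q^\sigma\le p$ in $\bP_\sigma$.
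Hence the two orders agree on $\bP_\sigma$, we have $q\le q^\sigma$, and a
finite subset of $\bP_\sigma$ with a lower bound in $\bP_\tau$ has one in
$\bP_\sigma$.
\item[(c)] Let $Z$ be closed for $\sigma$. If $p\in\bP_\sigma$,
$q\in\bP_{\sigma\rest Z}$ and $q\le p\rest Z$, then
$q\cup p\rest(\dom(p)\setminus Z)$ is below $p$ and $q$. Hence
$\bP_{\sigma\rest Z}$ is a complete suborder of $\bP_\sigma$.
\item[(d)] If $Z$ is closed for $\sigma$ and $\alpha\in W^\sigma\setminus Z$,
then $X_\alpha$ is forced to escape every function in the extension by
$\bP_{\sigma\rest Z}$.
\item[(e)] Let $\tau$ be obtained from $\sigma$ by adding one coordinate
$\alpha$, with data $\langle\bar E_i:i<\delta\rangle$. If $\bP_\sigma$ forces
that $\{x(\bar E_i):i<\delta\}$ is centered (for instance if $\delta=0$), then
$\bP_\tau$ forces that $X_\alpha$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two conditions with the same $s_\alpha$ at each common coordinate are
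compatible: take the unions of the sets $F_\alpha$. Now apply the
$\Delta$--system lemma.

(b) Use induction on $\max\dom(p)$. The demands in \ref{scheme}(b) mention
only coordinates in $W^\sigma$, indices $i<\delta^\sigma_\alpha$, and
conditions $e\in\bP_\sigma$ to which the inductive hypothesis applies.

(c) By (b), the given condition is below $q$, and hence below $p\rest Z$. This
verifies the demands of $p$ at the coordinates in $Z$. At the other
coordinates nothing has changed.

(d) Given $p$ with $\alpha\in\dom(p)$, a $\bP_{\sigma\rest Z}$--name $\dot f$
and $n\ge\lh(s^p_\alpha)$, strengthen $p\rest Z$ to decide $\dot f(n)$. Then
apply (c) and append enough zeros to $s^p_\alpha$.

(e) Let $p\in\bP_\tau$ with $\alpha\in\dom(p)$. For arbitrarily large $n$
there is $q\le p\rest W^\sigma$ in $\bP_\sigma$ which is below a member of
$E_{i,n}$ for each $i\in F^p_\alpha$. Combine $q$ with $p(\alpha)$, and extend
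$s^p_\alpha$ by zeros followed by a $1$ in place $n$.
\end{proof}

For the rest of this section let $\kappa,\lambda$ be as in Theorem
\ref{model}. Note that $\kappa$ is regular, $\cf(\lambda)>\kappa$ and
$\lambda^{\aleph_0}=\lambda$. List a cofinal subset of $[\lambda]^\kappa$ in
order type $\lambda$, repeating each member $\lambda$ times, and let
$Y_\alpha$ be the intersection of the $\alpha$th term with $\alpha$. Then
\begin{enumerate}
\item[$(\odot)_1$] $Y_\alpha\in[\alpha]^{\le\kappa}$, and each member of
$[\lambda]^{\le\kappa}$ is included in $Y_\alpha$ for $\lambda$ many $\alpha$.
\end{enumerate}

\begin{definition}
\label{K}
$\bK$ is the set of pairs $k=(\sigma,\cD)$ such that:
\begin{enumerate}
\item[(i)] $\sigma$ is a scheme with $W^\sigma\in[\lambda]^{<\kappa}$, each
$\delta^\sigma_\alpha$ is less than $\kappa$, and the conditions occurring in
the data at $\alpha$ have domains included in $Y_\alpha$ (so
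$|\bP_\sigma|<\kappa$);
\item[(ii)] $\cD$ is a family of fewer than $\kappa$ predense subsets of
$\bP_\sigma$;
\item[(iii)] for all $\alpha\in W^\sigma$ and $m<\omega$ there is $D\in\cD$
such that every $p\in D$ has $s^p_\alpha(n)=1$ for some $n\ge m$.
\end{enumerate}
We let $(\tau,\cD')\le(\sigma,\cD)$ if $\sigma\sqsubseteq\tau$ and
$\cD\subseteq\cD'$.
\end{definition}

\begin{lemma}
\label{cc}
$\bK$ is $({<}\kappa)$--closed and $\kappa^+$--c.c.
\end{lemma}

\begin{proof}
Given a decreasing sequence of length $<\kappa$, take the union of the schemes
and the union of the families $\cD$. Each condition of the resulting poset
belongs to one of the earlier posets, so the members of these families remain
predense.

As $|Y_\alpha|\le\kappa=\kappa^{<\kappa}$, there are at most $\kappa$
possibilities for the data at a given $\alpha$. By the $\Delta$--system lemma,
among any $\kappa^+$ members of $\bK$ there are two, $(\sigma_0,\cD_0)$ and
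$(\sigma_1,\cD_1)$, with the same data at every common coordinate. Let $\tau$
be the union of $\sigma_0$ and $\sigma_1$. Then $W^{\sigma_\ell}$ is closed
for $\tau$ and $\tau\rest W^{\sigma_\ell}=\sigma_\ell$ for $\ell<2$. By
\ref{basic}(c), $(\tau,\cD_0\cup\cD_1)$ is a common extension.
\end{proof}

By \ref{basic}(c,e) we have:
\begin{enumerate}
\item[$(\odot)_2$] if $(\sigma,\cD)\in\bK$, and $\tau$ is obtained from
$\sigma$ as in \ref{basic}(e) and satisfies \ref{K}(i), then some
$(\tau,\cD')\in\bK$ extends $(\sigma,\cD)$.
\end{enumerate}
Let $H\subseteq\bK$ be generic. By $(\odot)_2$, the union of the schemes
appearing in $H$ is a scheme on all of $\lambda$. Its poset
$\bP=\bigcup\{\bP_\sigma:(\sigma,\cD)\in H\}$ is c.c.c.\ in $V[H]$. Since $H$
is directed,
\begin{enumerate}
\item[$(\odot)_3$] if $(\sigma,\cD)\in H$, then every member of $\cD$ is
predense in $\bP$.
\end{enumerate}
Our model is $V[H][G]$, where $G\subseteq\bP$ is generic. In it every
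$X_\alpha$ is infinite, by $(\odot)_3$ and \ref{K}(iii).

Every $\bP$--name for a subset of $\omega$ is equivalent to one of the form
$x(\bar E)$ with all $E_n$ countable. By Lemma \ref{cc}, given $\bK$--names
for fewer than $\kappa$ countable subsets of $\bP$, densely many
$(\sigma,\cD)$ decide all of them and include them in $\bP_\sigma$. We use
these two facts, and the maximum principle, without further mention.

\begin{lemma}
\label{b}
$\bK*\dot\bP$ forces $\gp=\gb=\kappa$.
\end{lemma}

\begin{proof}
Suppose that $\delta<\kappa$, that $\bar E_i$ ($i<\delta$) are sequences of
subsets of $\bP_\sigma$, and that $(\sigma,\cD)$ forces that $\bP$ forces
$\{x(\bar E_i):i<\delta\}$ to be centered. Let $p\in\bP_\sigma$ and let
$F\subseteq\delta$ be finite. For arbitrarily large $n$ there are
$e_i\in E_{i,n}$ ($i\in F$) such that $\{p\}\cup\{e_i:i\in F\}$ has a lower
bound in $\bP$, and hence in $\bP_\sigma$ by \ref{basic}(b). So $\bP_\sigma$
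too forces the family to be centered. Choose $\alpha\notin W^\sigma$ with
$W^\sigma\subseteq Y_\alpha$, and use $(\odot)_2$ to add $\alpha$ with data
$\langle\bar E_i:i<\delta\rangle$. The resulting condition forces $X_\alpha$
to be an infinite pseudo-intersection of the family. Thus
$\kappa\le\gp\le\gb$.

Now let $\dot f$ be a name for a member of ${}^\omega\omega$. Consider a
condition $(\sigma,\cD)$ which decides, for each $n$, a maximal antichain
$D_n\subseteq\bP_\sigma$ of $\bP$ and a map $v_n:D_n\longrightarrow\omega$
such that each $e\in D_n$ forces $\dot f(n)=v_n(e)$. By \ref{basic}(b), $D_n$
is predense in $\bP_\sigma$. Use $(\odot)_2$ to add a coordinate
$\alpha\in\kappa\setminus W^\sigma$ with $\delta_\alpha=0$, getting
$(\tau,\cD')$. As in the proof of \ref{basic}(d), for each $m$ the set
\[\big\{q\in\bP_\tau:(\exists n\ge m)(\exists e\in D_n)\big(q\le e\mbox{ and }
s^q_\alpha(j)=0\mbox{ for all }j\in[n,v_n(e)]\big)\big\}\]
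is dense in $\bP_\tau$. Add these sets to $\cD'$. By $(\odot)_3$, the new
condition forces that $X_\alpha$ escapes $\dot f$. So in $V[H][G]$ every
function is escaped by one of the infinite sets $X_\alpha$, $\alpha<\kappa$,
and $\gb\le\kappa$.
\end{proof}

\begin{lemma}
\label{g}
$\bK*\dot\bP$ forces $\frakg>\kappa$.
\end{lemma}

\begin{proof}
Let $\langle\dot\cA_\xi:\xi<\kappa\rangle$ be a sequence of names for
groupwise dense families, and let $k_0\in\bK$. Take $N\prec H(\chi)$ of size
$\kappa$, closed under sequences of length $<\kappa$, such that
$\kappa\subseteq N$ and $\kappa$, $\langle Y_\beta:\beta<\lambda\rangle$,
$\bK$, $\langle\dot\cA_\xi:\xi<\kappa\rangle$ belong to $N$. Put
$Z=N\cap\lambda$. For $\beta\in Z$ we have $Y_\beta\subseteq Z$, so $Z$ is
closed for every scheme appearing in $\bK$.

By $(\odot)_1$ there is $\alpha$ with $Z\subseteq Y_\alpha$, and then
$\alpha\notin Z$. By $(\odot)_2$ we may assume that $\alpha$ is a coordinate
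of $k_0$. We shall prove:
\begin{enumerate}
\item[$(\circledast)$] for all $k=(\sigma,\cD)\le k_0$ and $\xi<\kappa$ there
is $k'\le k$ which forces that $\bP$ forces $X_\alpha\in\dot\cA_\xi$.
\end{enumerate}
This suffices, for then $k_0$ forces that $X_\alpha$ lies in all the families.
So fix $k$ and $\xi$.
\smallskip

\noindent{\em Step 1: projecting $k$ into $N$.} List as
$\langle(D_j,p_j):j<j^*\rangle$, where $j^*<\kappa$, all pairs $(D,p)$ with
$D\in\cD$, $p\in\bP_\sigma$ and $\alpha\in\dom(p)$. Let
$n_j=\lh(s^{p_j}_\alpha)$. For $n\ge n_j$ let $p_{j,n}$ be obtained from $p_j$
by extending $s^{p_j}_\alpha$ with zeros to length $n$. Put
\begin{align*}
R_{j,n}&=\{r\in\bP_\sigma:r\le p_{j,n}\mbox{ and $r$ is below a member of }
D_j\},\\
T_{j,n}&=\{(r\rest Z,\lh(s^r_\alpha)):r\in R_{j,n}\},\\
C_{j,n}&=\{r\rest Z:r\in R_{j,n}\}\cup\{q\in\bP_{\sigma\rest Z}:q\mbox{ is
incompatible with }p_j\rest Z\}.
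\end{align*}
The set $C_{j,n}$ is dense in $\bP_{\sigma\rest Z}$. Indeed, if $q$ is
compatible with $p_j\rest Z=p_{j,n}\rest Z$, then it is compatible with
$p_{j,n}$ by \ref{basic}(c). As $D_j$ is predense, some $r\in R_{j,n}$ is
below $q$, and then $r\rest Z\le q$.

Let $\cD_1$ consist of the sets $C_{j,n}$ and of the sets
$\{p\rest Z:p\in D\}$ for $D\in\cD$. The latter are predense in
$\bP_{\sigma\rest Z}$ as well, and they take care of \ref{K}(iii). Thus
$k_1=(\sigma\rest Z,\cD_1)\in\bK$. By the closure of $N$, both $k_1$ and the
array $\langle p_j\rest Z,\,n_j,\,T_{j,n}:j<j^*,\ n\ge n_j\rangle$ belong
to $N$.
\smallskip

\noindent{\em Step 2: choosing a member of $\cA_\xi$.} Work in an extension
$V[H][G]$ with $k_1\in H$. By $(\odot)_3$, $G$ meets every $C_{j,n}$. Hence
for each $j$ with $p_j\rest Z\in G$ the function
\[f_j(n)=\min\{m:(\exists q\in G)((q,m)\in T_{j,n})\}\]
is defined for all $n\ge n_j$. By Lemma \ref{b}, a single $f$ eventually
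dominates all these functions. Take a partition each of whose intervals
$[n,n')$ satisfies $n'>f(n)$, and let $x\in\cA_\xi$ be a union of infinitely
many of its intervals. Then
\begin{enumerate}
\item[$(\circledast)_1$] $x\in\cA_\xi$, and for every $j$ with
$p_j\rest Z\in G$ there are $n\ge n_j$ and $(q,m)\in T_{j,n}$ such that
$q\in G$ and $[n,m)\subseteq x$.
\end{enumerate}
Back in $V$, we conclude that there are $k_2=(\tau,\cD_2)\le k_1$ and a
sequence $\bar E$ of subsets of $\bP_\tau$ such that $k_2$ forces that $\bP$
forces $(\circledast)_1$ for $x=x(\bar E)$. All parameters of this statement
are in $N$. So we may take $k_2,\bar E\in N$, and then
$W^\tau\subseteq Z\subseteq Y_\alpha$.
\smallskip

\noindent{\em Step 3: amalgamating $k$ and $k_2$.} Let $\sigma'$ be the scheme
on $W^\sigma\cup W^\tau$ with the data of $\tau$ on $W^\tau$ and the data of
$\sigma$ on $W^\sigma\setminus Z$, except that at $\alpha$ we append $\bar E$
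with the new index $\delta=\delta^\sigma_\alpha$. Then $\sigma'$ satisfies
\ref{K}(i), $\sigma\sqsubseteq\sigma'$ and $\sigma'\rest Z=\tau$. The members
of $\cD_2$ are predense in $\bP_{\sigma'}$ by \ref{basic}(c). We claim that
\begin{enumerate}
\item[$(\circledast)_2$] every $D\in\cD$ is predense in $\bP_{\sigma'}$.
\end{enumerate}
Let $p\in\bP_{\sigma'}$. We may assume that $\alpha\in\dom(p)$ and
$\delta\in F^p_\alpha$. Choose $j$ with $(D_j,p_j)=(D,p^\sigma)$. We have
$p\rest Z\in\bP_\tau$ and $p\rest Z\le p_j\rest Z$. Apply $(\circledast)_1$ in
an extension where $k_2\in H$ and $p\rest Z\in G$. We obtain $n\ge n_j$,
$r\in R_{j,n}$, and $e_i\in E_i$ for $n\le i<\lh(s^r_\alpha)$, such that
$p\rest Z$, $r\rest Z$ and all the $e_i$ belong to $G$. These are finitely
many members of $\bP_\tau$, so by \ref{basic}(b) they have a lower bound
$q\in\bP_\tau$.

Let $r'$ be obtained from $q\cup r\rest(\dom(r)\setminus Z)$ by adding
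$\delta$ to $F_\alpha$. By \ref{basic}(c), $r'\le q$ and $r'\le r$. Hence $r'$
is below $p\rest Z$, below $p^\sigma$, and below a member of $D$.

Outside $Z$, the condition $p$ differs from $p^\sigma$ only in that
$\delta\in F^p_\alpha$. So to get $r'\le p$ it remains to check the demand
made by this index. Suppose that $i\ge n_j$ and $s^r_\alpha(i)=1$. Since
$r\le p_{j,n}$, we have $n\le i<\lh(s^r_\alpha)$, and therefore
$r'\le q\le e_i\in E_i$. This proves $(\circledast)_2$.

Thus $k'=(\sigma',\cD\cup\cD_2)$ belongs to $\bK$ and extends both $k$ and
$k_2$. It forces that $\bP$ forces
$X_\alpha\subseteq^*x(\bar E)\in\dot\cA_\xi$. As $X_\alpha$ is infinite,
$(\circledast)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
By Lemmas \ref{cc} and \ref{basic}(a), $\bK*\dot\bP$ is $\kappa^+$--c.c.\ and
preserves cofinalities. In $V[H]$ we have $|\bP|=\lambda=\lambda^{\aleph_0}$,
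so $\gc\le\lambda$ in $V[H][G]$. By \ref{basic}(d) with $Z=\alpha$, the
infinite set $X_\alpha$ differs from all $X_\beta$, $\beta<\alpha$. So
$\gc=\lambda$. Lemmas \ref{b} and \ref{g} give $\gp=\gb=\kappa<\frakg$, and
Theorem \ref{main} gives the remaining equalities.
\end{proof}

\section{All the possible values}

\begin{theorem}
\label{range}
Assume GCH. Let $\kappa,\theta$ be regular uncountable cardinals and let
$\mu\le\lambda$ be infinite cardinals. The following are equivalent.
\begin{enumerate}
\item[(a)] Some cofinality preserving forcing extension satisfies
$\gb=\kappa$, $\frakg=\theta$, $\gd=\mu$ and $\gc=\lambda$.
\item[(b)] $\kappa\le\cf(\mu)$, $\theta\le\cf(\lambda)$, and either
$\theta\le\kappa$, or else $\theta=\kappa^+$ and $\mu=\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (a) implies (b) follows from Theorem \ref{main} and the inequalities
recalled in the introduction. Assume (b). If $\theta=\kappa^+$, then
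$\lambda^\kappa=\lambda$ and Theorem \ref{model} applies.

The case $\theta\le\kappa$ needs only known methods. We first arrange the
values of $\gb$ and $\gd$, with too large a continuum. Then we intersect the
forcing with a chain of elementary submodels, following Goldstern, Kellner,
Mej\'{\i}a and Shelah \cite{GKMS}.

Let $\nu=\lambda^+$. As $\mu^{<\kappa}=\mu$ and $\cf(\mu)\ge\kappa$, we can
recursively choose sets $u_\eta\in[\eta]^{<\kappa}$ ($\eta<\mu$) which form a
cofinal subset of $[\mu]^{<\kappa}$, and such that $\xi\in u_\eta$ implies
$u_\xi\subseteq u_\eta$. Using ordinal products, put
\[J_\eta=[\nu\cdot\eta,\ \nu\cdot(\eta+1)),\qquad
Z_\eta=\bigcup_{\xi\in u_\eta}J_\xi.\]
We define a scheme $\sigma$ on $\bigcup_{\eta<\mu}J_\eta$ by recursion on
$\eta$, so that each $Z_\eta$ is closed. Write
$\bP_\eta=\bP_{\sigma\rest Z_\eta}$. This poset will have size at most $\nu$.
The data at each $\alpha\in J_\eta$ is a list, of length at most $\nu$, of
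sequences $\bar E$ of countable subsets of $\bP_\eta$, such that the sets
$x(\bar E)$ are forced to form a centered family. Since $\nu^{<\kappa}=\nu$,
we can arrange that:
\begin{itemize}
\item every such list of length $<\kappa$ occurs at some $\alpha\in J_\eta$;
\item the list at $\nu\cdot\eta$ names exactly the sets
$\{\pi(n,m):n\ge\ell,\ m>f(n)\}$ with $\ell<\omega$ and
$f\in{}^\omega\omega\cap V^{\bP_\eta}$, where
$\pi:\omega^2\longrightarrow\omega$ is a fixed bijection.
\end{itemize}

Let $G\subseteq\bP_\sigma$ be generic. By \ref{basic}(c,d,e) the sets
$X_\alpha$ are infinite and pairwise distinct. By the c.c.c., any fewer than
$\kappa$ nice names for reals are $\bP_\eta$--names for a single $\eta$. So
$V[G]$ satisfies $\gp\ge\kappa$ and $\gc>\lambda$. For $\eta<\mu$ let
\[c_\eta(\ell)=\min(X_{\nu\cdot\eta}\setminus\ell),\qquad
d_\eta(\ell)=\min\{m:(\exists n\ge\ell)(\pi(n,m)\in X_{\nu\cdot\eta})\}.\]
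Then $d_\eta$ eventually dominates every non-decreasing function of
$V[G\cap\bP_\eta]$, and hence every function of that model. Moreover,
\begin{enumerate}
\item[$(\boxtimes)$] for each $f\in{}^\omega\omega$ there is $\xi<\mu$ such
that $f\le^*d_\eta$ whenever $\xi\in u_\eta$, and $c_\eta\not\le^*f$ whenever
$\eta\notin u_\xi$.
\end{enumerate}
To see this, take $\xi$ with $f\in V[G\cap\bP_\xi]$ and use \ref{basic}(d).

In $V$ we have $\lambda^{<\theta}=\lambda$. Choose an increasing sequence
$\langle N_i:i<\theta\rangle$ of elementary submodels of $H(\chi)$ of size
$\lambda$, each closed under sequences of length $<\theta$, such that
$N_i\in N_{i+1}$, $\lambda+1\subseteq N_0$ and $\sigma\in N_0$. Their union
$N_\theta$ has the same size and closure. For $i\le\theta$ the poset
$\bP_\sigma\cap N_i$ is a complete suborder of $\bP_\sigma$, because
$\bP_\sigma$ is c.c.c.\ and $N_i$ is countably closed. Let $V_i=V[G\cap N_i]$.
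By considering nice names, we see that $V_i$ has the same sequences of reals
of length $<\theta$ as the model $N_i[G]\prec H(\chi)^{V[G]}$. We claim that
$V_\theta$ is as required.

By elementarity, $\frakg\ge\gp\ge\theta$ in $V_\theta$. Also $\gc=\lambda$
there, since $|N_\theta[G]|=\lambda$ and $X_\alpha\in V_0$ for all
$\alpha<\lambda$.

The sequence $\langle c_\eta,d_\eta:\eta<\mu\rangle$ belongs to $V_0$, and
$(\boxtimes)$ remains true in $V_\theta$. By the c.c.c., every subset of $\mu$
of size $<\kappa$ is still included in some $u_\eta$. So the first half of
$(\boxtimes)$ gives $\gb\ge\kappa$ and $\gd\le\mu$. By the second half, each
function dominates fewer than $\kappa$ of the $c_\eta$. Hence $\gb\le\kappa$
and $\mu\le\gd\cdot\kappa=\gd$.

Finally, we use a theorem of Blass \cite[Theorem 2]{Bl89}. It states that
$\frakg\le\theta$ holds in $V_\theta$ whenever $\theta$ is regular and
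uncountable and $\langle V_i:i\le\theta\rangle$ is an increasing sequence of
transitive models of ZFC such that:
\begin{itemize}
\item $\langle[\omega]^{\aleph_0}\cap V_i:i<\theta\rangle\in V_\theta$,
\item every real of $V_\theta$ belongs to some $V_i$ with $i<\theta$, and
\item each $V_{i+1}$ contains a real that is not in $V_i$.
\end{itemize}
The first two conditions are clear in our case. The third holds by
elementarity, because $N_i[G]\in N_{i+1}[G]$ has size $\lambda$, while
$\gc>\lambda$ in $V[G]$. So $\frakg=\theta$ in $V_\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS80}
Bohuslav Balcar, Jan Pelant, and Petr Simon.
\newblock The space of ultrafilters on $N$ covered by nowhere dense sets.
\newblock {\em Fund. Math.}, 110:11--24, 1980.

\bibitem{Ba76}
James~E. Baumgartner.
\newblock Almost-disjoint sets, the dense set problem and the partition
calculus.
\newblock {\em Ann. Math. Logic}, 9:401--439, 1976.

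\bibitem{Bl89}
Andreas Blass.
\newblock Applications of superperfect forcing and its relatives.
\newblock In {\em Set theory and its applications (Toronto, ON, 1987)}, volume
1401 of {\em Lecture Notes in Math.}, pages 18--40. Springer, 1989.

\bibitem{Bl10}
Andreas Blass.
\newblock Combinatorial cardinal characteristics of the continuum.
\newblock In {\em Handbook of Set Theory}, pages 395--489. Springer, 2010.

\bibitem{BL89}
Andreas Blass and Claude Laflamme.
\newblock Consistency results about filters and the number of inequivalent
growth types.
\newblock {\em J. Symbolic Logic}, 54:50--56, 1989.

\bibitem{Br07}
J\"org Brendle.
\newblock Distinguishing groupwise density numbers.
\newblock {\em Monatsh. Math.}, 152:207--215, 2007.

\bibitem{GKMS}
Martin Goldstern, Jakob Kellner, Diego~A. Mej\'{\i}a, and Saharon Shelah.
\newblock Controlling cardinal characteristics without adding reals.
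\newblock {\em J. Math. Log.}, 21, 2021. arXiv:2006.09826.

\bibitem{Ha61}
Andr\'as Hajnal.
\newblock Proof of a conjecture of S.~Ruziewicz.
\newblock {\em Fund. Math.}, 50:123--128, 1961.

\bibitem{MS07}
Heike Mildenberger and Saharon Shelah.
\newblock Increasing the groupwise density number by c.c.c.\ forcing.
\newblock {\em Ann. Pure Appl. Logic}, 149:7--13, 2007.

\bibitem{Sh98}
Saharon Shelah.
\newblock {\em Proper and Improper Forcing}.
\newblock Springer, second edition, 1998.

\bibitem{Sh00}
Saharon Shelah.
\newblock Covering of the null ideal may have countable cofinality.
\newblock {\em Fund. Math.}, 166:109--136, 2000.

\bibitem{Sh08}
Saharon Shelah.
\newblock Groupwise density cannot be much bigger than the unbounded number.
\newblock {\em Math. Logic Quarterly}, 54:340--344, 2008. arXiv:math/0612353.

\end{thebibliography}
\end{document}
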